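# Real-normalized differentials and singularities of the small foliation

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Small foliation
3. Local equations of a leaf
4. Variation form and normality
5. Singular leaves
6. Calogero–Moser leaves
7. Two questions

## 1 Introduction

### 1.1 Periods of two real-normalized differentials

A pointed compact Riemann surface $(C,p)$ of genus $g$, with a $1$-jet of a local coordinate $z$ at $p$, carries two distinguished meromorphic $1$-forms $\Psi,\Psi'$. They are holomorphic outside $p$, their polar parts are $dz/z^2$ and $i\,dz/z^2$, and all their periods are real. Such forms are called *real-normalized*.

Fixing the periods of $\Psi$ alone, one obtains the smooth complex leaves of a foliation of the moduli space. Foliations of this kind were used in [GrKr1] to reprove the theorem of Diaz on complete subvarieties of $\mathcal M_g$. Fixing the periods of both forms, one obtains a partition of $\mathcal M_{g,1}$ into smaller complex analytic pieces, the leaves of the *small foliation*.

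Grushevsky and Krichever conjectured that **all leaves of the small foliation are smooth** and have the same dimension (see [GrKr2], Section 1). By Sard's theorem almost every level set of the periods is smooth. The evidence given in [GrKr2] is a dense collection of algebraic leaves, formed by spectral curves of the elliptic Calogero–Moser system. We know of no earlier example of a singular leaf.

In this paper we show that the conjecture is false in every genus $g\ge 2$, and that it is false for the algebraic leaves as well.

### 1.2 Residue equations of a leaf

Primitives $x,y$ of the forms $\Psi\pm i\Psi'$ define a multivalued map from $C-\{p\}$ to the symplectic plane. To move along a leaf is to deform this map while keeping its monodromy. The map fails to be an immersion along the divisor $D$ of common zeros of $\Psi$ and $\Psi'$. Put $r=h^0(D)-1$.

We obtain the nearby curves by regluing discs at the zeros of $dx$. The leaf is then given by $g-1$ equations in $2g-2$ variables, and each equation is a sum of residues. Exactly $r$ independent combinations of the equations have no linear term. In the cases we need, their quadratic terms determine the tangent cone of the leaf.

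### 1.3 Singular leaves

The basic example is the curve $w^2=1-\lambda^{2g+1}$ with $p=\infty$. The tangent cone to the leaf at this point is
$$\{(U,V)\ |\ U,V\in \mathbf C[\lambda]/(\lambda^{g-1}),\ UV=0\},$$
and the multiplicity is $2^{g-1}$ (Corollary 5.2.2). More generally, for **every** $0\le r\le g-1$ there is a point at which the leaf has embedding dimension $g-1+r$ and multiplicity $2^r$ (Theorem 5.3.2). No other embedding dimensions are possible.

One could try to save the conjecture by allowing the leaves to be immersed manifolds, or orbifolds. Both versions fail for $g\ge3$. In that range all leaves are normal (Theorem 4.2.1), so a singular point is never a crossing of smooth branches. Moreover, the singularity in the basic example is not rational, hence not a quotient singularity (Proposition 5.2.3).

One could also restrict the conjecture to algebraic leaves. We prove that for every $g\ge 2$ and every sufficiently large $N$ there is an elliptic curve for which the locus of genus $g$ normalized spectral curves of the $N$-particle Calogero–Moser system is singular (Theorem 6.2.2).

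### 1.4 Contents of the paper

Section 2 translates the definition of a leaf into holomorphic terms.

In Section 3 we derive the residue equations. Deforming a curve in a symplectic surface through discs glued along the fibers of $x$, with the conditions written as residues, is the technique of [KoSo], Sections 6.3 and 7.1. There the curve is embedded and $dx$ has simple zeros. We need multiple zeros, so we prove what we use. Our coordinates are a version of the Lyashko–Looijenga type coordinates of [GrKr1].

In Section 4 we show that a leaf is singular exactly where $r>0$, and we prove normality. The computation of tangent spaces and the dimension count follow the classical pattern for maps of curves to surfaces (see [ArCor1], [ArCor2]). They serve here as tools. The preprint [GrKr3] speaks of a non-speciality conjecture, and the idea that speciality governs the problem should be credited to its authors. Our statements refer to the formulation in [GrKr2].

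Sections 5 and 6 contain the counterexamples. In Section 7 we ask two questions.

## 2 Small foliation

### 2.1 Reminder: real-normalized differentials

Let $g\ge2$, and let $\mathcal T$ be the Teichmüller space of pointed curves $(C,p)$ of genus $g$. It has dimension $3g-2$. Over $\mathcal T$ we identify all the spaces $H^1(C,\mathbf C)$ with one space $H$, endowed with complex conjugation and with the pairing $\langle a,b\rangle=\int_C a\wedge b$. We denote by $K$ the canonical bundle of $C$.

A form $\theta\in H^0(K(2p))$ has no residue, so it has a class $[\theta]\in H$. The class determines the form, because $C$ has no function with a single simple pole. For a holomorphic form $\phi$ the bilinear relation reads
$$\langle[\theta],[\phi]\rangle=2\pi i\,\mathrm{Res}_p\Big(\phi\int\theta\Big).\tag{1}$$
Comparing dimensions, we see that the image of $H^0(K(2p))$ in $H$ is the orthogonal complement to $H^0(K(-p))$.

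Put
$$\alpha=\Psi+i\Psi',\qquad \beta=\Psi-i\Psi',\qquad u=[\alpha].$$
The form $\alpha$ is holomorphic, $\beta$ has polar part $2dz/z^2$, and $[\beta]=\bar u$. In particular $u\neq0$. Since $u$ is the class of a holomorphic form, $\langle u,\bar u\rangle\ne0$.

**Definition 2.1.1** *For $u\in H$ with $\langle u,\bar u\rangle\neq0$, let $S_u\subset\mathcal T$ be the set of $(C,p)$ such that $u$ is the class of a form $\alpha\in H^0(K)$ and $\bar u$ is the class of a form $\beta\in H^0(K(2p))$.*

This is a complex analytic subset, and it depends only on the line $\mathbf Cu$.

**Lemma 2.1.2** *At each point of $S_u$ the form $\beta$ has a double pole and $\alpha(p)\ne0$. Forgetting the jet of $z$ identifies with $S_u$ the set of marked triples $(C,p,z)$ for which $[\Psi]+i[\Psi']=u$.*

*Proof.* The first claim follows from (1). Hence there is a unique jet $z$ in which $\beta$ has polar part $2dz/z^2$, and it depends holomorphically on the point of $S_u$. For this jet $(\alpha+\beta)/2$ and $(\alpha-\beta)/2i$ have real periods and the polar parts of $\Psi,\Psi'$. This gives the inverse map. $\blacksquare$

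Thus the germs of leaves of the small foliation are the germs of the sets $S_u$. We study them in $\mathcal T$. This is the same as working in the manifold of triples $(C,p,z)$, or in the orbifold $\mathcal M_{g,1}$. For the coarse moduli space see Remark 5.2.4.

### 2.2 The divisor of common zeros

Let $Z$ be the divisor of $\alpha$, and let $D\le Z$ be the divisor of common zeros of $\alpha$ and $\beta$. Put $d=\deg D$ and $r=h^0(D)-1$. The divisor $D$ is effective, special, and does not contain $p$. The theorems of Riemann–Roch and Clifford give
$$h^0(D-p)=r,\qquad h^0(K-D)=g-d+r,\qquad 2r\le d\le 2g-2.\tag{2}$$

Let $\sigma$ be an automorphism of $(C,p)$ acting on the cotangent line at $p$ by $\chi$. It preserves the complex span of $\Psi,\Psi'$, and hence the line $\mathbf C\alpha$ of holomorphic forms in this span. Since $\alpha(p)\ne0$ and $[\beta]=\overline{[\alpha]}$, we get
$$\sigma^*\alpha=\chi\alpha,\qquad\sigma^*\beta=\chi^{-1}\beta.\tag{3}$$

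## 3 Local equations of a leaf

### 3.1 Regluing of discs

Fix $(C,p)\in S_u$. Let $I_u\supset S_u$ be the set of points of $\mathcal T$ at which $u$ is the class of a holomorphic form.

Write $Z=\sum_q m_q\,q$. Near each $q$ choose a coordinate $z$ such that $x:=\int_q\alpha=z^{m_q+1}$. Choose $\rho>0$ so small that the discs $|z|<4\rho$ are disjoint and do not contain $p$.

Let $T=(T_q)$ be a collection of polynomials with $\deg T_q<m_q$. Such collections form the space $H^0(\mathcal O_Z)$ of dimension $2g-2$. For small $T$ the equation
$$z^{m_q+1}=\zeta^{m_q+1}+T_q(\zeta)\tag{4}$$
defines an embedding $\zeta\mapsto z$ of the annulus $\rho\le|\zeta|\le3\rho$, close to the identity. Remove from $C$ the closed disc bounded by the image of $|\zeta|=\rho$, and glue in the disc $|\zeta|<3\rho$ by means of (4).

We obtain a holomorphic family $(C_T,p)$ with $C_0=C$. The form $\alpha$ extends to the new discs as $d(\zeta^{m_q+1}+T_q)$. Its periods do not change, since cycles can be chosen away from the discs. Hence $(C_T,p)\in I_u$.

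**Lemma 3.1.1** *Near $(C,p)$ the set $I_u$ is a manifold, and $T$ is a system of coordinates on it.*

*Proof.* The set $I_u$ is the zero set of the image of $u$ in the bundle with fibers $H/H^0(K)=H^1(\mathcal O)$. By the usual formula for the derivative of the period map, the differential of this section is, up to sign, the multiplication by $\alpha$ from $H^1(K^{-1}(-p))$ to $H^1(\mathcal O(-p))=H^1(\mathcal O)$. The exact sequence
$$0\to K^{-1}(-p)\xrightarrow{\ \alpha\ }\mathcal O(-p)\to\mathcal O_Z\to0$$
shows that the differential is surjective, and that the boundary map identifies $H^0(\mathcal O_Z)$ with its kernel.

By (4) the Kodaira–Spencer class of our family in the direction $T$ is represented, up to sign, by the vector fields $T_q/\alpha$ on the annuli. This is the image of $T$ under the boundary map. $\blacksquare$

### 3.2 Residue equations

The spaces $H^0(C_T,K(-p))$ form a vector bundle of rank $g-1$. Choose a trivialization, so that each $\phi\in H^0(C,K(-p))$ extends to a family $\phi_T$. By Section 2.1 the subset $S_u\subset I_u$ is given by the $g-1$ equations
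$$E_\phi(T):=\frac1{2\pi i}\langle\bar u,[\phi_T]\rangle=0 .$$
We endow $S_u$ with the structure of a complex space defined by these equations. It does not depend on the trivialization, and we will see that it is reduced.

Consider the meromorphic functions $f=f^{(0)}=\beta/\alpha$ and $f^{(k+1)}=df^{(k)}/\alpha$ on $C$. Near $q$ we write them as functions of $z$, and $f^{(k)}(\zeta)$ means the result of substituting $\zeta$ for $z$.

**Proposition 3.2.1** *For small $T$ we have the convergent expansion*
$$E_\phi(T)=\sum_q\sum_{k\ge1}\frac1{k!}\,\mathrm{Res}_{\zeta=0}\ T_q(\zeta)^k\,f^{(k-1)}(\zeta)\,\phi_T .\tag{5}$$

*Proof.* Let $y_q(z)$ and $y_p$ be primitives of $\beta$ near $q$ and $p$ on the original curve. Both $\beta$ and these primitives make sense on the common part of $C$ and $C_T$.

Let $\kappa_q$ be a smooth function on $C_T$, equal to $1$ near the disc $|\zeta|\le2\rho$ and supported in $|\zeta|<3\rho$. Choose a similar function $\kappa_p$ near $p$. The form
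$$\beta-d(\kappa_py_p)-\sum_q d(\kappa_qy_q)$$
extends by zero to a smooth closed form on $C_T$ of class $\bar u$. Since $\beta\wedge\phi_T=0$, the Stokes formula gives
$$\langle\bar u,[\phi_T]\rangle=\sum_q\oint_{|\zeta|=2\rho}y_q(z)\,\phi_T+2\pi i\,\mathrm{Res}_p\,y_p\phi_T .$$
The last term is zero, because $y_p$ has a simple pole and $\phi_T(p)=0$.

Along the circle $y_q$ is locally a function of $x$, with $dy_q/dx=f$. By (4) and the Taylor formula,
$$y_q(z)=y_q(\zeta)+\sum_{k\ge1}\frac{T_q(\zeta)^k}{k!}f^{(k-1)}(\zeta)$$
uniformly on the circle. The first term is holomorphic in the new disc and contributes nothing. $\blacksquare$

**Corollary 3.2.2** *The function $E_\phi$ has no linear term if and only if $h=\phi/\alpha$ belongs to $H^0(D-p)$. The Zariski tangent space to $S_u$ at $(C,p)$ has dimension $g-1+r$.*

*Proof.* The linear term of (5) is $\sum_q\mathrm{Res}_q\,T_q\,h\beta$. The form $h\beta$ has a pole of order at most $m_q$ at $q$. So the linear term vanishes if and only if $h\beta$ is regular at every $q$. Since $h\in H^0(Z-p)$, this means that $h\in H^0(D-p)$. By (2) the equations have rank $g-1-r$. $\blacksquare$

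## 4 Variation form and normality

### 4.1 The variation form

Consider a family of pointed curves over a polydisc $B$. Let $\theta_1,\theta_2\in H^0(K(2p))$ depend holomorphically on $b\in B$ and have constant, linearly independent classes. Choose fiberwise primitives $x,y$ depending holomorphically on $b$. Their branches differ by constants, so $dx\wedge dy$ is a well-defined meromorphic $2$-form on the total space.

For $\xi\in T_bB$ define the *variation form* on the fiber over $b$ by
$$\eta_\xi=\tilde\xi(x)\,\theta_2-\tilde\xi(y)\,\theta_1 .$$
Here $\tilde\xi$ is a local holomorphic lift of $\xi$, and the result does not depend on the lift. Near $p$ we take a lift tangent to the marked section. The following properties are then immediate.

1. Outside $p$ the form $\eta_\xi$ is holomorphic and vanishes on the divisor of common zeros of $\theta_1,\theta_2$.
2. At $p$ it has a pole of order at most $3$. If $\theta_1$ is holomorphic and $x(p)=0$ for all $b$, the pole is at most simple. In that case $\eta_\xi$ is holomorphic by the residue theorem.
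3. Adding a function $c(b)$ to $y$ subtracts $\xi(c)\theta_1$ from $\eta_\xi$.
4. Suppose that a fiberwise automorphism fixing $p$ multiplies $\theta_1,\theta_2$ by $\chi,\chi^{-1}$, where $\chi\ne1$. Then $x,y$ can be chosen to be its eigenfunctions near $p$, and for this choice $\eta_\xi$ is invariant. If $\theta_1$ is holomorphic, this choice has $x(p)=0$.

**Lemma 4.1.1** *Let $B$ be a disc. If $\theta_2$ has a pole and the variation form vanishes identically on $B$, then the map $B\to\mathcal T$ is constant.*

*Proof.* The assumption means that $dx\wedge dy=0$. Near a general point of the total space $(x,b)$ are coordinates, and $y=F(x)$ with $F$ independent of $b$.

On each fiber consider the nonconstant function $f=\theta_2/\theta_1$ and the function $f_1=df/\theta_1$. Near our point they equal $F'(x)$ and $F''(x)$. Hence for $b$ in an open set the images of the fibers under $(f,f_1)$ have a common arc, and so they coincide. Let $\Gamma$ be the normalization of this common image in $\mathbf P^1\times\mathbf P^1$.

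The form $\theta_2=f\,df/f_1$ is the pullback of a fixed form on $\Gamma$. Since $\theta_2$ has only one pole, that form has one pole, whose only preimage is $p$. If this pole has order $k$ and the covering has degree $e$, then $e(k-1)+1=2$. Thus $e=1$, and the pointed fibers are all isomorphic. The fibers of $\mathcal T\to\mathcal M_{g,1}$ are discrete, and the Lemma follows. $\blacksquare$

**Proposition 4.1.2** *Let $Y\subset S_u$ be a connected locally closed complex submanifold of $\mathcal T$.*

*a) At a general point of $Y$ we have $\dim Y\le g-1-(d-r)$.*

*b) If the family over $Y$ has a nontrivial fiberwise automorphism $\sigma$ fixing $p$, then $\dim Y$ is at most the genus of $C/\langle\sigma\rangle$.*

*Proof.* We work locally on $Y$, with $\theta_1=\alpha$, $\theta_2=\beta$ and $x(p)=0$. The variation form gives a map of vector bundles $TY\to H^0(K)/\mathbf C\alpha$.

This map is generically injective. Otherwise its kernel contains a nonvanishing local holomorphic vector field. Along an integral curve of this field the variation form is a multiple of $\alpha$, and by property 3 we can make it zero. This contradicts Lemma 4.1.1.

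By properties 1 and 2 the image lies in $H^0(K-D)/\mathbf C\alpha$, so a) follows from (2). In the situation of b), formula (3) and property 4 show that the image is represented by $\sigma$-invariant holomorphic forms. $\blacksquare$

### 4.2 The singular locus

**Theorem 4.2.1** *A nonempty space $S_u$ is a reduced local complete intersection of dimension $g-1$. Its embedding dimension at a point is $g-1+r\le 2g-2$, so it is singular exactly where $h^0(D)\ge2$. For $g\ge3$ it is normal.*

*Proof.* The space is cut out by $g-1$ equations in a manifold of dimension $2g-2$. So each component has dimension at least $g-1$. By Proposition 4.1.2 a) and the inequality $d-r\ge d/2$, the dimension is $g-1$, and $D=0$ at a general point of each component.

By Corollary 3.2.2 the space is smooth at such a point. A generically reduced local complete intersection is reduced. Now the claim about the embedding dimension follows from Corollary 3.2.2 and (2).

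By Serre's criterion it remains to show that the singular locus can have codimension one only if $g=2$. Let $Y$ be a submanifold of dimension $g-2$ in the singular locus. After shrinking $Y$, we have $r\ge1$ and $d-r\le1$ at all its points. By (2) this forces $d=2$ and $r=1$. So $C$ is hyperelliptic and $D$ is a fiber of the hyperelliptic map. Let $\iota$ be the hyperelliptic involution.

Suppose that $\iota p\ne p$, and let $\lambda$ be a function of degree $2$ with poles $p,\iota p$. The form $\beta+\iota^*\beta$ descends to a form on the $\lambda$-line with a single double pole at infinity. Hence it is a nonzero multiple of $d\lambda$. It also vanishes on the fiber $D$. This is impossible: at a point of a finite fiber the order of $d\lambda$ is one less than the multiplicity of that point in the fiber.

Thus $\iota p=p$ over $Y$. Proposition 4.1.2 b) gives $\dim Y=0$, so $g=2$. $\blacksquare$

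## 5 Singular leaves

### 5.1 The basic example

Put $n=2g+1$. On a smooth curve $w^2=R(\lambda)$ with $\deg R=n$ and $p=\infty$, consider the forms
$$\omega_k=\lambda^{k-1}\frac{d\lambda}{w},\qquad 1\le k\le 2g .$$
The order of $\omega_k$ at $p$ is $2g-2k$. The first $g$ forms are a basis of $H^0(K)$, and the first $g+1$ are a basis of $H^0(K(2p))$. Hence
$$\alpha=P(\lambda)\frac{d\lambda}w,\qquad\beta=Q(\lambda)\frac{d\lambda}w,\qquad \deg P=g-1,\quad\deg Q=g .$$
Let $G=\gcd(P,Q)$. The divisor $D$ is the sum of $\deg G\le g-1$ fibers of $\lambda$, and therefore $r=\deg G$.

Now take $R=1-\lambda^n$, and denote the resulting point of $\mathcal T$ (with any marking) by $X_g$. Put $e_k=[\omega_k]$, $\varepsilon=e^{2\pi i/n}$ and
$$B_k=\int_0^1\frac{\lambda^{k-1}d\lambda}{\sqrt{1-\lambda^n}}>0 .$$
The homology of the curve is generated by the cycles lying over the paths which go from $1$ to $\varepsilon^j$ along two radii. The periods of $\omega_k$ on these cycles are $2(\varepsilon^{jk}-1)B_k$. Consequently the $e_k$ form a basis of $H$, and
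$$\overline{e_k}/B_k=e_{n-k}/B_{n-k}.\tag{6}$$
In particular $\overline{e_g}$ is proportional to $e_{g+1}$. So at $X_g$ we have, up to nonzero constants,
$$P=\lambda^{g-1},\qquad Q=\lambda^g,\qquad\text{and hence } r=g-1.$$
By Theorem 4.2.1 the leaf through $X_g$ is singular. This already disproves the conjecture for every $g\ge 2$.

**Example 5.1.1** Singular points also occur outside the hyperelliptic locus. Consider the curve $w^k=F(\lambda)$ with $p=\infty$, where $F$ has degree $l$ and simple roots, $\gcd(k,l)=1$, and $l\not\equiv\pm1 \pmod k$. A generator of the covering group acts at $p$ by a primitive $k$-th root of unity $\chi$, and it multiplies $w$ by $\chi^{-l}$.

The function $w$ is a local coordinate at each of its zeros. So an eigenform which does not vanish there has eigenvalue $\chi^{-l}$. By (3) both $\alpha$ and $\beta$ vanish there. Thus $1/w\in H^0(D)$, and the leaf is singular. For $(k,l)=(5,3)$ these are non-hyperelliptic curves of genus $4$.

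### 5.2 Tangent cones

We return to an arbitrary smooth curve $w^2=R(\lambda)$ with $\deg R=n$. Here $f=Q/P$.

**Theorem 5.2.1** *Suppose that at each root of $G$ the polynomial $R$ is nonzero, $f$ is finite, and $df/d\lambda\ne0$. Then the tangent cone to the leaf is a complete intersection of $r=\deg G$ quadrics in $\mathbf C^{g-1+r}$. In particular, the multiplicity of the leaf is $2^r$.*

*Proof.* We have $H^0(D-p)=\{F/G\ |\ \deg F<r\}$. By Corollary 3.2.2 the corresponding $r$ equations have no linear terms. Complete them by $g-1-r$ equations with independent linear terms. The latter define a manifold $Y\subset I_u$ of dimension $g-1+r$. On $Y$ the first $r$ equations vanish to the second order, and their quadratic parts are the restrictions to $T_0Y$ of the quadratic parts of (5). We will show that these quadrics form a regular sequence.

Let $W\subset H^0(\mathcal O_Z)$ consist of the collections $T$ supported on $D$. Since $f$ is finite on $D$, the divisors $Z$ and $D$ have the same multiplicities there. Each root of $G$ has two preimages, and $\lambda$ is a local coordinate at both. Labeling the preimages by signs, we get
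$$W=A\oplus A\ni(T_+,T_-),\qquad A=\mathbf C[\lambda]/(G).$$

For $T\in W$ the terms of (5) with $k=1$ vanish identically, because $f$ and $\phi_T$ are holomorphic at the relevant points. Hence $W\subset T_0Y$. For $\phi=(F/G)\alpha$ we have $f^{(1)}\phi=(F/G)\,df$, and (5) becomes
$$E_\phi(T)=\frac12\sum_{G(a)=0}\mathrm{Res}_{\lambda=a}\,(T_+^2+T_-^2)\,\frac{F\,df}{G}+O(|T|^3),\qquad T\in W.\tag{7}$$

The residue pairing $(F_1,F_2)\mapsto\sum_a\mathrm{Res}_{\lambda=a}F_1F_2\,df/G$ on $A$ is nondegenerate, since $df/d\lambda$ is invertible in $A$. So on $W$ our quadrics are equivalent to the equation
$$UV=0\ \text{ in }A,\qquad U=T_++iT_-,\quad V=T_+-iT_- .$$
Its solutions form the union of the subspaces $J\oplus\mathrm{Ann}(J)$ over the finitely many ideals $J\subset A$. Each of these subspaces has dimension $r$.

The subspace $W$ has codimension $g-1-r$ in $T_0Y$. Therefore the $r$ quadrics define in $T_0Y$ a cone of dimension at most $g-1$, which means that they form a regular sequence. When the initial forms of a system of equations form a regular sequence, they generate the ideal of the tangent cone. The degree of this cone is $2^r$ by Bézout's theorem. $\blacksquare$

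At $X_g$ the function $f$ is a nonzero multiple of $\lambda$, and $W$ is the whole tangent space. We obtain the following.

**Corollary 5.2.2** *The leaf through $X_g$ has multiplicity $2^{g-1}$ at this point. Its tangent cone is given by $UV=0$ in $\mathbf C[\lambda]/(\lambda^{g-1})$, and is supported on $g$ distinct linear subspaces. For $g=2$ the singularity is an ordinary node.*

**Proposition 5.2.3** *For $g\ge3$ the singularity of the leaf at $X_g$ is normal and not rational. In particular, it is neither a union of smooth branches nor a quotient singularity.*

*Proof.* Normality is Theorem 4.2.1. The germ $S$ of the leaf is defined in $\mathbf C^{2r}$, $r=g-1$, by equations $E_1,\dots,E_r$ of order two. Its dualizing sheaf is generated by the Poincaré residue $\Omega$ of $dT/(E_1\cdots E_r)$, where $dT$ is the standard volume form.

Blow up the origin, let $s$ be a local equation of the exceptional divisor, and write $E_j=s^2\tilde E_j$. By Theorem 5.2.1 the space $\tilde S=\{\tilde E_1=\dots=\tilde E_r=0\}$ meets the exceptional divisor in dimension $r-1$. So it is a reduced local complete intersection, and it is the strict transform of $S$.

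The pullback of $dT$ vanishes to order $2r-1$ along $s=0$. Hence $\Omega$ is $s^{-1}$ times a local generator of the dualizing sheaf of $\tilde S$. Holomorphic top forms on a resolution of $\tilde S$ give sections of this sheaf. Therefore $\Omega$ does not extend holomorphically to such a resolution.

For a rational singularity every section of the dualizing sheaf extends to a resolution, and quotient singularities are rational (see [KolMo], Section 5.1). Finally, a normal germ has only one branch. $\blacksquare$

**Remark 5.2.4** For $g\ge3$ the singularity persists in the coarse moduli space. The group $\mathrm{Aut}(X_g)$ is generated by $\iota$ and $\lambda\mapsto\varepsilon\lambda$, and it preserves $S$ by (3). The quotient of the curve by $\iota$ has genus $0$. The quotient by a subgroup of odd prime order $l$ has genus $(n/l-1)/2\le g-3$. By Proposition 4.1.2 b) the group acts on $S$ freely outside a subset of codimension at least two. If the quotient of the normal germ $S$ were smooth, then by purity of the branch locus the quotient map would be unramified, and $S$ would be smooth.

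### 5.3 Deformations of the basic example

The large symmetry group of $X_g$ is not essential. Consider the curves $w^2=R_t(\lambda)$, where
$$R_t(\lambda)=1-\lambda^n+\sum_{l=1}^{2g}t_l\lambda^l .\tag{8}$$
Divide $P$ and $Q$ by their leading coefficients and write
$$P=\lambda^{g-1}+\sum_{j=1}^{g-1}a_j\lambda^{g-1-j},\qquad Q=\lambda^g+\sum_{j=1}^gb_j\lambda^{g-j}.$$
Real-normalized differentials are found from a nondegenerate real linear system whose coefficients are periods. So $a_j,b_j$ are real analytic functions of $t$. They vanish at $t=0$.

**Proposition 5.3.1** *The map $t\mapsto(a,b)\in\mathbf C^{2g-1}$ is a submersion at $t=0$.*

*Proof.* We have $\partial\omega_k/\partial t_l=-\frac12\lambda^{k+l-1}d\lambda/w^3$. On the curve $w^2=1-\lambda^n$,
$$d\Big(\frac{\lambda^s}{w}\Big)=s\frac{\lambda^{s-1}d\lambda}{w}+\frac n2\frac{\lambda^{s+n-1}d\lambda}{w^3}=\Big(s-\frac n2\Big)\frac{\lambda^{s-1}d\lambda}{w}+\frac n2\frac{\lambda^{s-1}d\lambda}{w^3}.$$
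Hence at $t=0$
$$\frac{\partial[\omega_k]}{\partial t_l}=\begin{cases}\left(\frac sn-\frac12\right)e_s&\text{if }k+l=s<n,\\ 0&\text{if }k+l=n,\\ \frac sn\,e_s&\text{if }k+l=n+s>n.\end{cases}$$
Up to terms of second order in $t$, this gives
$$\Big[P\frac{d\lambda}w\Big]=e_g+\sum_{j=1}^{g-1}\Big(a_j+\frac{g-j}n\,t_{n-j}\Big)e_{g-j}+\sum_{j=1}^{g}\frac{2j-1}{2n}\,t_j\,e_{g+j},$$
$$\Big[Q\frac{d\lambda}w\Big]=e_{g+1}+\sum_{j=1}^{g}\Big(b_j+\frac{g+1-j}n\,t_{n-j}\Big)e_{g+1-j}+\sum_{j=1}^{g-1}\frac{2j+1}{2n}\,t_j\,e_{g+1+j}.$$

The second class is proportional to the conjugate of the first. By (6), comparison of the coefficients of $e_{g+1}$ shows that the factor is $B_{g+1}/B_g$ up to second order. Comparing the other coefficients, we find to first order
$$n\,a_j=-(g-j)\,t_{n-j}+\frac{2j+1}2\cdot\frac{B_gB_{g+1+j}}{B_{g+1}B_{g-j}}\ \bar t_j\qquad(1\le j\le g-1),$$
$$n\,b_j=-(g+1-j)\,t_{n-j}+\frac{2j-1}2\cdot\frac{B_{g+1}B_{g+j}}{B_gB_{g+1-j}}\ \bar t_j\qquad(1\le j\le g).$$

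The pairs of variables $(t_{n-j},\bar t_j)$, $1\le j\le g$, are disjoint. For $j=g$ there is one linear form, and it is nonzero. For $j<g$ the two linear forms are dependent only if
$$\frac{2j-1}{2j+1}\cdot\frac{(g-j)B_{g-j}}{(g+1-j)B_{g+1-j}}\cdot\frac{B_{g+1}B_{g+j}}{B_gB_{g+1+j}}\cdot\frac{B_{g+1}}{B_g}=1 .$$
The sequence $kB_k=\int_0^1(1-v^{n/k})^{-1/2}dv$ increases. The sequence $B_{k+1}/B_k$ increases by the Cauchy–Schwarz inequality, and the sequence $B_k$ decreases. So the last three factors are at most $1$, while the first is less than $1$. Hence the two forms are independent. $\blacksquare$

**Theorem 5.3.2** *For every $g\ge2$ and every $0\le r\le g-1$ there is a point at which the leaf of the small foliation has embedding dimension $g-1+r$ and multiplicity $2^r$. Such points exist in every neighborhood of $X_g$.*

*Proof.* By Proposition 5.3.1 every pair of monic polynomials close to $(\lambda^{g-1},\lambda^g)$ occurs as $(P,Q)$ for a small $t$. Choose coprime monic polynomials $P_1,Q_1$ of degrees $g-1-r$ and $g-r$ with small roots. Choose a monic polynomial $G$ of degree $r$ whose roots are small and are neither poles nor critical points of $Q_1/P_1$. Now apply Theorems 4.2.1 and 5.2.1 to $P=GP_1$, $Q=GQ_1$. $\blacksquare$

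## 6 Calogero–Moser leaves

### 6.1 Reminder: Calogero–Moser loci

The classes of $\Psi,\Psi'$ span a symplectic plane $\Pi\subset H^1(C,\mathbf R)$. Suppose that $\Pi$ is rational. Choose a basis $a,b$ of $\Pi\cap H^1(C,\mathbf Z)$ with $\langle a,b\rangle=N>0$. A multiple of $\alpha$ has class $a+\tau b$ with $\mathrm{Im}\,\tau>0$. Its primitive defines a covering $C\to\mathbf C/(\mathbf Z+\tau\mathbf Z)$ of degree $N$.

Following [GrKr2], denote by $\mathcal K^\tau_{g,N}\subset\mathcal M_{g,1}$ the locus of such pointed curves, with given $N$ and with $\tau$ given modulo $SL(2,\mathbf Z)$. The main theorem of [GrKr2] identifies these curves with the genus $g$ normalizations of spectral curves of the $N$-particle elliptic Calogero–Moser system. We will use only the definition.

The preimage of $\mathcal K^\tau_{g,N}$ in $\mathcal T$ coincides near each of its points with the leaf through that point. Indeed, it contains this leaf. Conversely, the bivector $a\wedge b/N$ depends continuously on $\Pi$ and lies in a fixed lattice, while $\tau$ lies in a discrete orbit. So the line $\mathbf Cu$ is locally constant on the preimage.

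### 6.2 Singular algebraic leaves

We temporarily drop the reality condition. Consider triples $(R,P,Q)$ such that $R$ has the form (8) and
$$P=\lambda^{g-1}+\sum_{j=1}^{g-2}P_j\lambda^j,\qquad Q=\lambda^g+\sum_{j=1}^{g-2}Q_j\lambda^j,$$
with arbitrary complex coefficients $P_j,Q_j$. Notice that $P(0)=Q(0)=0$. Let $\mathcal Y$ be a small ball around $(1-\lambda^n,\lambda^{g-1},\lambda^g)$ in the space of such triples. Its dimension is $2g+2(g-2)=4g-4$.

The classes of $P\,d\lambda/w$ and $Q\,d\lambda/w$ span a plane in $H$. We obtain a holomorphic map
$$\Phi:\mathcal Y\to \mathrm{Gr}(2,H)$$
to the complex Grassmannian, which also has dimension $4g-4$.

**Lemma 6.2.1** *The map $\Phi$ is open.*

*Proof.* A holomorphic map between manifolds of equal dimension is open if its fibers are discrete. So it suffices to show that a small holomorphic disc in a fiber of $\Phi$ is constant.

Over the disc choose a basis $\theta_1,\theta_2$ of the span of $P\,d\lambda/w$ and $Q\,d\lambda/w$, with constant classes and such that $\theta_2$ has a pole. Both forms are odd under $\iota$. By Section 4.1 the variation form $\eta$ can be taken to be $\iota$-invariant. It is holomorphic outside $p$ and has a pole of order at most $3$ at $p$. Hence on each fiber $\eta$ is a constant multiple of $d\lambda$.

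The form $\eta$ vanishes at the points over $\lambda=0$, while $d\lambda$ does not, since $R(0)=1$. Thus $\eta=0$. By Lemma 4.1.1 the marked pointed curve is constant.

Forms are determined by their classes, so $\theta_1,\theta_2$ are constant too. The fiber $\lambda=0$ lies in the finite set of their common zeros, and so it does not move. This determines the function $\lambda$ up to a factor. The normalization (8) fixes the product of the roots of $R$, which leaves finitely many values for the factor. Hence $(R,P,Q)$ is constant. $\blacksquare$

Variations of this kind on hyperelliptic curves are familiar from Whitham deformations of spectral data, see e.g. [CarSch].

**Theorem 6.2.2** *For every $g\ge2$ there is $N_0$ with the following property. For each $N\ge N_0$ there exists $\tau$ such that the locus $\mathcal K^\tau_{g,N}$ in the orbifold $\mathcal M_{g,1}$ is singular.*

*Proof.* By (6) the image of the center of $\mathcal Y$ is the complexification of a real symplectic plane. By Lemma 6.2.1 there is a nonempty open set $\mathcal U$ of real symplectic planes whose complexifications lie in $\Phi(\mathcal Y)$.

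Let $\Phi(R,P,Q)=\Pi\otimes\mathbf C$ with $\Pi\in\mathcal U$. Then the span of $P\,d\lambda/w$ and $Q\,d\lambda/w$ has a basis of forms with real periods. So it is the span of $\Psi,\Psi'$, and $\Pi$ is the plane of their classes. The divisor $D$ contains the fiber $\lambda=0$. Hence $r\ge1$, and by Theorem 4.2.1 the curve is a singular point of its leaf.

It remains to find in $\mathcal U$ a rational plane with the given $N$. Choose a primitive integer vector $a$ lying in some plane of $\mathcal U$, and an integer vector $a'$ with $\langle a,a'\rangle=1$. Let $L\subset H^1(C,\mathbf Z)$ be the orthogonal complement to $a,a'$. It has rank $2g-2\ge2$.

The set of $v\in L\otimes\mathbf R$ such that $a$ and $a'+v$ span a plane of $\mathcal U$ is open and nonempty. Let $O$ be a ball in it. As $N\to\infty$, the proportion of primitive vectors among the lattice points of $N\cdot O$ tends to $1/\zeta(2g-2)>0$. So for every large $N$ there is a primitive vector $v_N\in L\cap N\cdot O$.

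Put $b=Na'+v_N$. The lattice $\mathbf Za+\mathbf Zb$ is primitive, it spans a plane of $\mathcal U$, and $\langle a,b\rangle=N$. By Section 6.1 the corresponding curve is a singular point of $\mathcal K^\tau_{g,N}$ for some $\tau$. $\blacksquare$

## 7 Two questions

We computed the multiplicity only under the assumptions of Theorem 5.2.1, although the equations (5) hold at every point.

**Question 7.1** *Is the multiplicity of a leaf always equal to $2^{h^0(D)-1}$?*

The proof of Theorem 6.2.2 gives no explicit $N_0$, and it uses only hyperelliptic curves.

**Question 7.2** *For a given $g$, what is the smallest number of particles $N$ for which some locus $\mathcal K^\tau_{g,N}$ is singular?*
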